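\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}

\title[Commuting graphs, order and nilpotency]{Commuting graphs determine nilpotency, with at most finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In the commuting graph of a finite nonabelian group, the vertices are the noncentral elements and the edges are the commuting pairs. Abdollahi, Akbari and Maimani conjectured that this graph determines whether the group is nilpotent; this is Problem 16.1(b) of the Kourovka Notebook. We prove the conjecture for every group with a nonabelian proper centralizer, and for all other groups outside an explicitly bounded finite set of isoclinism classes. The main step is to show that the graph determines the order of an arbitrary finite group, apart from such a finite set and the examples coming from Goormaghtigh's equation.
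\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite. Let $G$ be a nonabelian group. Its \emph{commuting graph} $\Gamma(G)$ has vertex set $G\setminus Z(G)$, and its edges are the pairs of distinct commuting elements. Many authors work with the complement, the non-commuting graph, which carries the same information. We call $G$ an \emph{AC-group} if every noncentral element has an abelian centralizer, that is, if $\Gamma(G)$ is a disjoint union of complete graphs.

In 2006, Abdollahi, Akbari and Maimani \cite{AAM} made the following conjecture, which is also Problem 16.1(b) in \cite{K}.

\begin{conjecture}\label{conj}
Let $G$ and $H$ be nonabelian groups such that
\begin{equation}\label{eq:iso}
\Gamma(G)\cong\Gamma(H).
\end{equation}
If $G$ is nilpotent, then $H$ is nilpotent.
\end{conjecture}

They proved it when $|G|=|H|$ \cite[Theorem 3.24]{AAM}, and they conjectured that \eqref{eq:iso} always forces $|G|=|H|$. An example of Isaacs \cite{M} shows that it does not, which left the problem of finding the groups for which it does. Equality of orders was proved by Darafsheh \cite{D} when $G$ is simple, and by Abdollahi, Akbari, Dorbidi and Shahverdi \cite{AADS} when $G$ is a $p$-group. Abdollahi and Shahverdi \cite{AS} proved it when the graph is irregular and both groups are nilpotent, and conjectured that one nilpotent group is enough. Under the extra assumption $|Z(G)|\geq|Z(H)|$, Conjecture \ref{conj} has been treated in \cite{AS}, by Grazian and Monetta \cite{GM}, and by Shahverdi \cite{S}. To our knowledge, it has remained open without this assumption. We make no assumption on the centers, and we prove the conjecture up to finitely many cases.

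\begin{theorem}\label{thm:nil}
Let $G$ be a nonabelian nilpotent group and let $\Gamma(H)\cong\Gamma(G)$. If $G$ is not an AC-group, or if $|G:Z(G)|\geq\exp(10^{41})$, then $H$ is nilpotent.
\end{theorem}

The groups not covered form finitely many isoclinism classes, and we have not been able to decide the conjecture for all of them; see Remark \ref{rem}. Theorem \ref{thm:nil} follows from a result on the order problem for arbitrary groups. We write $[k]_Q=(Q^k-1)/(Q-1)$.

\begin{theorem}\label{thm:order}
Let $G$ and $H$ be nonabelian groups with $\Gamma(G)\cong\Gamma(H)$ and $|G|\neq|H|$. Then $G$ and $H$ are AC-groups. After interchanging them if necessary, $G/Z(G)$ is a $p$-group and one of the following holds.
\begin{enumerate}
\item[(i)] $H/Z(H)$ is an $r$-group for a prime $r\neq p$. The graph is regular and has $[k]_Q=[u]_R$ components, where $Q$ is a power of $p$, $R$ is a power of $r$, and $k,u\geq3$.
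\item[(ii)] $H/Z(H)$ is a solvable Frobenius group and $|G:Z(G)|<\exp(10^{41})$.
\end{enumerate}
\end{theorem}

In particular, the graph determines the order of every nonsolvable group and of every group whose commuting graph is connected. Outside case (ii), the conjecture of \cite{AS} holds even when neither group is assumed to be nilpotent.

Our proof shares one step with the argument by which H.~Shahverdi and V.~Shahverdi \cite{SS} recognized matrix rings of even size. They restrict the graph isomorphism to centralizers for which the problem is already solved. For us, the solved case is that of AC-groups. There a Frobenius kernel acts freely on a family of centralizers, and counting leads to an exponential equation, which we bound by linear forms in logarithms. In a minimal counterexample of any other kind, every nonabelian proper centralizer is such an AC-group, and we reach a contradiction from the way in which nilpotent subgroups permute these centralizers. The classification of finite simple groups is used once, in Step 4.

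\section{Preliminaries}

By a \emph{centralizer} in $G$ we mean a subgroup $C_G(S)$ with $S\subseteq G$. We write $\bar G=G/Z(G)$, and $v_p$ denotes the $p$-adic valuation. The first lemma is the group version of \cite[Lemma 2.1]{SS}; see also \cite{AAM,AS}.

\begin{lemma}\label{lem:cent}
Let $\phi:\Gamma(G)\to\Gamma(H)$ be an isomorphism. Then $C\mapsto C^*=\phi(C\setminus Z(G))\cup Z(H)$ is a bijection from the centralizers in $G$ to those in $H$, and it preserves inclusions and intersections. We have $|C^*|-|C|=|H|-|G|$ and $Z(C)^*=Z(C^*)$. If $C$ is nonabelian, then $\Gamma(C)\cong\Gamma(C^*)$.
\end{lemma}

\begin{proof}
If $C=C_G(S)$, then $C\setminus Z(G)$ is the intersection of the closed neighborhoods of the vertices in $S$. Hence $C^*=C_H(\phi(S\setminus Z(G)))$, and $|C^*|-|C|=|Z(H)|-|Z(G)|$ does not depend on $C$. The subgroup $Z(C)=C_G(S\cup C)$ is a centralizer, and its vertices are the vertices in $C$ adjacent to all other vertices in $C$. The remaining assertions follow.
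\end{proof}

We call $(G,H)$ \emph{unbalanced} if $\Gamma(G)\cong\Gamma(H)$ and $|G|\neq|H|$. Its \emph{ratio} is $\lambda=|Z(G)|/|Z(H)|\neq1$, and we always write $\lambda=a/b$ in lowest terms. A \emph{$\lambda$-pair} is a pair of integers $\alpha,\beta>1$ with
\[
\beta-1=\lambda(\alpha-1).
\]
For such a pair, $b\mid\alpha-1$ and $a\mid\beta-1$. Every centralizer $C>Z(G)$ gives the $\lambda$-pair $(|C:Z(G)|,|C^*:Z(H)|)$. A $\lambda$-pair has \emph{type $(p,r)$} if $\alpha$ is a power of the prime $p$ and $\beta$ is a power of the prime $r$.

He and Togb\'e \cite{HT} proved that, for fixed distinct integers $Q,R>1$, Goormaghtigh's equation $[x]_Q=[y]_R$ has at most one solution with $x,y>1$. Part (a) below applies this theorem in the same way as \cite{AS}.

\begin{lemma}\label{lem:pairs}
Let $p\neq r$ be primes.
\begin{enumerate}
\item[(a)] There are at most two $\lambda$-pairs of type $(p,r)$. If there are two, they have the form $(Q,R)$ and $(T,S)=(Q^x,R^y)$, where $[x]_Q=[y]_R$ and $x,y\geq3$.
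\item[(b)] Suppose that there are two, and let $(T\alpha,S\beta)$ be a $\lambda$-pair, where $\alpha>1$ is a power of $p$ and $\beta$ is an integer. Then $\beta>aT\geq S$. If $S\mid\beta$, then $\beta>aTS$ and $\alpha>bS^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(p^s,r^t)$ and $(p^{s'},r^{t'})$ are $\lambda$-pairs, then so is $(p^{\gcd(s,s')},r^{\gcd(t,t')})$, as we see by taking greatest common divisors in the two equations $a(p^s-1)=b(r^t-1)$. Thus, if $(Q,R)$ is the smallest pair, any other one is $(Q^x,R^y)$ with $x,y>1$ and $[x]_Q=[y]_R$. It is unique by \cite{HT}. If $x=2$, then $R\mid Q$, which is false, and similarly $y\neq2$.

(b) We have $bS(\beta-1)=aT(\alpha-1)$ and $\gcd(bS,aT)=1$. Hence $\beta=1+aT\theta$ and $\alpha=1+bS\theta$ for an integer $\theta\geq1$. Since $aT=b(S-1)+a\geq S$, the first claim follows. Likewise $bS\geq T$, so $\alpha>T$ and $T\mid\alpha$.

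Now let $S\mid\beta$; we must show that $\theta\geq S$. Put $d=b-a=bS-aT$. Then $d\theta\equiv1\pmod S$ and $d\theta\equiv-1\pmod T$, so $ST$ divides the positive integer $d^2\theta+bS+aT$. Let $w=\max(Q,R)$. We have $a,b<w$, while both $S$ and $T$ exceed $[x]_Q=[y]_R>w^2$. If $\theta<S$, then
\[
d^2\theta+bS+aT=d^2\theta+2bS-d<\bigl((w-2)^2+2(w-1)+1\bigr)S\leq w^2S<ST,
\]
a contradiction.
\end{proof}

The next lemma is the source of our numerical bound. We use Matveev's theorem \cite{Ma} in the following special case of \cite[Theorem 9.4]{BMS}. For $i=1,2,3$, let $\gamma_i$ be a positive rational number whose numerator and denominator are at most $W_i$, where $W_i\geq2$, and let $e_i$ be an integer. If $\Xi=\gamma_1^{e_1}\gamma_2^{e_2}\gamma_3^{e_3}-1\neq0$, then
\begin{equation}\label{eq:matveev}
\log|\Xi|>-1.5\cdot10^{11}\bigl(1+\log\max_i|e_i|\bigr)\log W_1\log W_2\log W_3.
\end{equation}

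\begin{lemma}\label{lem:dioph}
Let $\lambda=a/b\neq1$, and let $(M,c)$ and $(Q,R)$ be $\lambda$-pairs, where $M$ and $Q$ are powers of a prime $p\nmid c$. Suppose that $k,u\geq1$ and
\begin{equation}\label{eq:system}
c\,[u]_R=M\,[k]_Q,\qquad R\equiv\pm1\pmod c.
\end{equation}
Put $\Lambda=\max(\lambda,1/\lambda)$. Then $M<Q$, $c<R$, $R\geq4$, and
\[
(b+1)^2\leq Q<\Lambda^{\min(u,k+1)},\qquad MQ^k<\exp(10^{41}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:system}, either $c<R$ or $c=R+1$. In the second case $a(M-Q)=b$, so $Q\mid b$, although $b\mid Q-1$. Thus $c<R$ and $M<Q$. Write $M=q^m$ and $Q=q^s$ with $m<s$ coprime. Then $b\mid q-1$, so $Q\geq(b+1)^2$ and $\mu=\lambda(q-1)$ is an integer. With $\tau=[m]_q$ and $\sigma=[s]_q$, we have
\[
c=1+\mu\tau,\qquad R=1+\mu\sigma\geq4.
\]

If $\lambda>1$, then $M<c<\lambda M$ and $Q<R<\lambda Q$. Hence $k>u$ and
\[
MQ[u]_Q<M[k]_Q=c[u]_R<\lambda^uM[u]_Q,
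\]
so $Q<\Lambda^u$. If $\lambda<1$, the symmetric argument gives $u>k$ and $Q<\Lambda R<\Lambda^{k+1}$. This proves the upper bound for $Q$, and it also shows that
\begin{equation}\label{eq:sign}
(c-M)(u-k)<0.
\end{equation}

If $c\mid R-1$, then $c\mid\sigma$. If $c\mid R+1$, then $c\mid\sigma-2\tau$, because $\tau(R+1)=2\tau+(c-1)\sigma$. As $\sigma>2\tau$, we can write $ch=\sigma-\varepsilon\tau$ with $h\geq1$ and $\varepsilon\in\{0,2\}$. In particular, $c\leq\sigma$ and $R\leq c\sigma<Q^2$. It follows that $Q^{k-1}<c[u]_R<R^u<Q^{2u}$. Therefore $n=\max(u,k)$ satisfies $n\leq2u$.

Since $Q\equiv R\equiv1\pmod\sigma$, equation \eqref{eq:system} gives
\begin{equation}\label{eq:nu}
cu-Mk=\nu\sigma
\end{equation}
for an integer $\nu$ with $|\nu|<n$. Equivalently,
\begin{equation}\label{eq:kappa}
c(u-\nu h)=Mk+\varepsilon\nu\tau.
\end{equation}
The left side is positive if $\nu\leq0$, and the right side is positive if $\nu>0$. Hence $c\leq3nM$.

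We claim that $M\leq16n^6$. If $\nu=0$, then $M\mid u$, so we may assume that $\nu\neq0$. Then $\sigma\leq3n^2M$ by \eqref{eq:nu}. We have $\sigma=M\rho+\tau$ with $\rho=[s-m]_q$, so $\rho<3n^2$, and \eqref{eq:nu} becomes
\[
(c-M)u+M(u-k-\nu\rho)=\nu\tau.
\]
If $u-k=\nu\rho$, then $c-M$ and $u-k$ both have the sign of $\nu$, contrary to \eqref{eq:sign}. As $c\equiv M\equiv1\pmod\tau$, the integer $u-k-\nu\rho$ is therefore a nonzero multiple of $\tau$, and $\tau\leq4n^3$. If $m\geq2$, then $M\leq\tau^2\leq16n^6$. If $m=1$ and $s\geq3$, then $M=q<\rho<3n^2$.

There remains the case $m=1$, $s=2$. Here $q+1\mid cu+k$ by \eqref{eq:nu}, so $q<2cn$. Substituting $M=q=ch+\varepsilon-1$ in \eqref{eq:kappa}, we get
\[
c(u-\nu h-kh)=(\varepsilon-1)k+\varepsilon\nu.
\]
If this integer is nonzero, then $c\leq3n$ and $q<6n^2$. Otherwise $\varepsilon=2$, $k=-2\nu\geq2$ and $u=kh/2$. Then $c\mid q-1$, so \eqref{eq:sign} gives $u>k$, whence $h\geq3$ and $u-1\geq\frac23(2k-1)$. On the other hand, $R^{u-1}\leq(q/c)[k]_Q<q^{2k-1}$. Thus $cq/2<R<q^{3/2}$, so $q<2cn<4n\sqrt q$ and $q<16n^2$. The claim is proved.

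We now have $b<M\leq16n^6$ and $a<c\leq48n^7$. Write $MQ^k=p^N$. The upper bound for $Q$ gives
\begin{equation}\label{eq:logP}
\log p^N<(k+1)\log Q<2n^2\log(48n^7).
\end{equation}
Multiplying \eqref{eq:system} by $b(R-1)=a(Q-1)$, we find $bcR^u-ap^N=b-a$. Hence $\Xi=\frac a{bc}\,p^NR^{-u}-1$ satisfies $0<|\Xi|<R^{-u}$, and \eqref{eq:matveev} yields
\[
n\leq2u<3\cdot10^{11}\bigl(1+\log\max(N,u)\bigr)\log(bc)\log p.
\]
Suppose that $n\geq10^{19}$. Then the last three factors are at most $3\log n$, $14\log n$ and $7\log n$. Thus $n<9\cdot10^{13}(\log n)^3$, which is false in this range. So $n<10^{19}$, and \eqref{eq:logP} gives $\log p^N<10^{41}$.
\end{proof}

We turn to groups. Suppose that every component of $\Gamma(G)$ has the form $C\setminus Z(G)$ for a proper centralizer $C$, as happens for AC-groups. The subgroups $C/Z(G)$, which we call \emph{parts}, then cover $\bar G$, intersect trivially and are permuted by conjugation. The same holds for the corresponding parts $C^*/Z(H)$ of $\bar H$.

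We recall the facts about such partitions that we need; see \cite[Section 3.5]{Sch}. Two nontrivial commuting elements in different parts have the same prime order. Consequently, a nilpotent subgroup whose order is not a prime power lies in one part. The same is true of a Frobenius complement, since it has a nontrivial center and its Sylow subgroups are cyclic or generalized quaternion. By the theorem of Hughes, Thompson and Kegel \cite{Ke}, a normal subgroup $N$ of prime index $\ell$ is nilpotent if all elements outside $N$ have order $\ell$. A group with such a subgroup is of \emph{Hughes--Thompson type} if it is not an $\ell$-group. Finally, by the theorem of Baer, Kegel and Suzuki, a group with a nontrivial partition has prime power order, is a Frobenius group, is of Hughes--Thompson type, or is one of the groups in (L) below.

\begin{lemma}\label{lem:partition}
Let $(G,H)$ be unbalanced, and suppose that every component of $\Gamma(G)$ has the form $C\setminus Z(G)$ for a proper centralizer $C$. Then each of $\bar G$ and $\bar H$ is of one of the following types.
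\begin{enumerate}
\item[(P)] A group of prime power order.
\item[(F)] A Frobenius group whose complements are parts, and whose kernel has prime power order and is a union of at least two parts.
\item[(L)] $\PGL_2(q)$ with $q$ odd, $\PSL_2(q)$ with $q\geq4$, or $\Sz(q)$ with $q\geq8$.
\end{enumerate}
Moreover, every part has prime power order, is cyclic, or is a Frobenius complement.
\end{lemma}

\begin{proof}
A self-normalizing part is a Frobenius complement. Any other part $N$ is normal of prime index $\ell$ in some subgroup $Y$. For $y\in Y\setminus N$, the element $y^\ell$ lies in two parts and is trivial, so $N$ is nilpotent. The nilpotent subgroups of the groups in (L) are cyclic or have prime power order. Hence the last assertion follows from the first.

Let $X\in\{\bar G,\bar H\}$ be of none of the three types. If $X$ is a Frobenius group, then its nilpotent subgroups lie in the kernel or in a complement. So the complements are parts, and the kernel $N$, which is nilpotent, is a single part. Otherwise $X$ is of Hughes--Thompson type with $\ell\mid|N|$, and again $N$ is a part. In both cases $X$ has the following shape:
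\begin{enumerate}
\item[(S)] there is one part of order $\alpha$, and there are $\alpha$ further parts, all of order $\beta\neq\alpha$, where $\beta$ is prime or coprime to $\alpha$.
\end{enumerate}
We may assume that $X=\bar G$. Then all parts of $\bar H$ but one have the same order, and the remaining part is normal. This excludes type (F) for $\bar H$. It also excludes type (L): the only candidate for a normal part is the normal four-group of $\PGL_2(3)\cong S_4$, and this contains nontrivial squares of elements outside it. If $\bar H$ has shape (S), then its exceptional part has order $\alpha$ by a count of the parts, which gives $\lambda=1$.

Thus $|\bar H|=p^N$ for a prime $p$. Let $p^s$ and $p^t$ correspond to $\alpha$ and $\beta$. Then $p^N-p^s=\alpha(p^t-1)$, so $p\mid\alpha$. Combining this equation with $(\beta-1)(p^s-1)=(\alpha-1)(p^t-1)$, we get $\beta(p^s-1)=p^N-p^t$, so $p^t\mid\beta$. By (S), $\beta$ is prime. Hence $\beta=p^t$ and $\lambda=1$, a contradiction.
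\end{proof}

\begin{lemma}\label{lem:class}
Let $K$ be a nonabelian AC-group of prime power order. If $K$ has class $2$, then $K/Z(K)$ is elementary abelian. Otherwise $K$ has a characteristic maximal abelian subgroup $A$ with $|K:A|\leq|A:Z(K)|^2$.
\end{lemma}

\begin{proof}
In the first case $K/Z(K)$ is abelian and has a nontrivial partition, so its nontrivial elements have prime order. In the second case $K'$ is noncentral and centralizes $Z_2(K)>Z(K)$. Hence $A=C_K(K')$ is a maximal abelian subgroup containing $K'$. Every element of $K/Z(K)$ has at most $|A:Z(K)|$ conjugates. If $|K:A|>|A:Z(K)|^2$, then for all $x,y\in K$ there is therefore some $v\notin A$ with $[x,v],[y,v]\in Z(K)$. This gives $[x,y]\in A\cap C_K(v)=Z(K)$ for all $x,y$, a contradiction.
\end{proof}

We can now describe the unbalanced pairs of AC-groups. For nilpotent $G$, the Frobenius configuration and a form of its counting equation were found by Grazian and Monetta \cite{GM}. The new ingredient is the congruence $R\equiv\pm1\pmod c$, which makes Lemma \ref{lem:dioph} applicable.

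\begin{lemma}\label{lem:AC}
Let $(G,H)$ be an unbalanced pair of AC-groups. After interchanging $G$ and $H$ if necessary, there are primes $p\neq r$ and a $\lambda$-pair $(Q,R)$ of type $(p,r)$ such that one of the following holds.
\begin{enumerate}
\item[(i)] $|\bar G|=Q^k$ and $|\bar H|=R^u$, where $k,u\geq3$ and $[k]_Q=[u]_R$. All parts of $\bar G$ have order $Q$, and all parts of $\bar H$ have order $R$.
\item[(ii)] $|\bar G|=MQ^k$, and $\bar H$ is of type {\rm(F)}, with kernel of order $R^u$ and cyclic complements of order $c$. These numbers satisfy the hypotheses of Lemma \ref{lem:dioph}. If $u>3$, then the Sylow $r$-subgroup of $H$ has class $2$, and $R$ is the smallest order of a part in the kernel.
\end{enumerate}
In both cases, corresponding parts have coprime orders.
\end{lemma}

\begin{proof}
The graph of an AC-group determines its order if the group is nonsolvable or has central quotient $S_4$ \cite[Lemmas 3.11, 3.12 and Proposition 3.14]{AAM}. So type (L) does not occur. In type (F), the kernel $V$ acts freely and transitively on the complements. There are thus $|V|$ complements and fewer than $|V|$ other parts, so the complements are the parts of the most frequent order. If both groups had type (F), their kernels would therefore correspond and have equal orders, and $\lambda$ would be $1$. Hence we may assume that $\bar G$ is a $p$-group.

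Suppose that $\bar H$ is an $r$-group, and let $\alpha,\beta$ be the orders of two corresponding parts. If $r=p$, then $v_p(\lambda)=0$, and $|\bar H|-\beta=\lambda(|\bar G|-\alpha)$ gives $\alpha=\beta$, which is false. So $r\neq p$, and (i) follows from Lemma \ref{lem:pairs}(a).

Now let $\bar H$ have type (F), with an $r$-group $V$ as its kernel. The complements are abelian, hence cyclic. Let $c$ be their order and let $M$ be the order of the corresponding parts of $\bar G$. Then
\begin{equation}\label{eq:count}
c(|V|-1)=\lambda(|\bar G|-M).
\end{equation}
Let $\beta$ be the order of a part in $V$, and let $\alpha$ correspond to it. If $r=p$, then the pair $(\alpha,\beta)$ gives $v_p(\lambda)=0$, which contradicts \eqref{eq:count}. If $p\mid c$, then the pair $(M,c)$ gives $v_p(\lambda)=0$, and $\beta-c=\lambda(\alpha-M)$ gives $r=p$. Thus $p\nmid cr$.

Let $R_0$ be the smallest order of a part in $V$. By Lemma \ref{lem:pairs}(a), the order of every part in $V$ is a power of $R_0$. Hence $R_0-1$ divides $|V|-1$, and $|V|=R_0^{u_0}$ for some $u_0$. Let $K$ be the Sylow $r$-subgroup of $H$. Since $V$ contains two parts, $K$ is a nonabelian AC-group with $Z(K)\leq Z(H)$, and we identify $V$ with $K/Z(K)$.

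Suppose first that $K$ has class $2$. Then $V$ is a vector space over $\mathbb F_r$. Let $g$ generate a complement. The commutator map $V\times V\to Z(K)$ is alternating, biadditive and $g$-invariant, so
\[
[v,\,v^g+v^{g^{-1}}]=[v,v^g]\,[v^g,v]=1\qquad(v\in V).
\]
Thus every part in $V$ is invariant under the operator $g+g^{-1}$. Every eigenvalue $\zeta$ of $g$ is a primitive $c$-th root of unity, as $\langle g\rangle$ acts fixed-point-freely. The degree of $\zeta+\zeta^{-1}$ over $\mathbb F_r$ is the least $e\geq1$ with $r^e\equiv\pm1\pmod c$. So $e$ divides the dimension of every invariant subspace, and $R_0\equiv\pm1\pmod c$. In this case we put $R=R_0$.

Suppose next that $K$ has class at least $3$. By Lemma \ref{lem:class}, $V$ contains a part of order $S$ which is normal in $\bar H$ and satisfies $|V|\leq S^3$. Then $c\mid S-1$. Write $S=R_0^y$; we claim that $y\mid u_0$. Otherwise $y>1$, and Lemma \ref{lem:pairs}(b) applies to the pair $(|\bar G|,|\bar H|)$, with $\beta=cR_0^{u_0-y}$. Note that $c$ divides $R_0^{\gcd(u_0,y)}-1$. If $u_0<2y$, then $\beta<S$. If $2y<u_0<3y$, then $S\mid\beta$ and $\beta<S^2$. Both contradict that lemma. So $|V|$ is $S^2$ or $S^3$, and in this case we put $R=S$.

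In either case $|V|=R^u$ and $R\equiv\pm1\pmod c$. Let $Q$ correspond to $R$. Then \eqref{eq:count} reads $c[u]_R(Q-1)=|\bar G|-M$. Hence $Q-1$ divides $|\bar G|/M-1$, so $|\bar G|=MQ^k$ and $c[u]_R=M[k]_Q$.
\end{proof}

When such a pair occurs as a pair of centralizers, its ratio will lie between $1/2$ and $2$. The last lemma shows that its nonabelian Sylow subgroups are then large.

\begin{lemma}\label{lem:large}
In Lemma \ref{lem:AC}, suppose that $1/2<\lambda<2$. Then some pair of corresponding parts has orders $(Q,R)$. Let $(X,B)$ be $(G,Q)$ or $(H,R)$, and let $K$ be the nonabelian Sylow subgroup of $X$. Then $K$ has class $2$, and $|K:C_K(v)|\geq B^3$ for all $v\in K\setminus Z(K)$. If $\bar X$ is a Frobenius group, this index is at least $B^5$.
\end{lemma}

\begin{proof}
We have $a,b\geq2$ and $\Lambda=\max(\lambda,1/\lambda)\leq2-1/b$. In case (i) we may assume that $\lambda>1$. Then $k>u$ and $Q[u]_Q<[u]_R<\lambda^{u-1}[u]_Q$. Hence $b+1\leq Q<(2-1/b)^{u-1}$, which forces $u\geq4$. The assertions now follow from Lemma \ref{lem:class}.

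In case (ii), we have $(2-1/b)^5<(b+1)^2$, so Lemma \ref{lem:dioph} gives $u\geq6$ and $k\geq5$. Thus the Sylow $r$-subgroup of $H$ has class $2$, and the kernel contains a part of order $R$. If all parts in the kernel have order $R$, then all parts of $\bar G$ have order at most $Q$, and we conclude by Lemma \ref{lem:class}.

Otherwise the largest parts of $\bar G$ and $\bar H$ have orders $T=Q^x$ and $S=R^y$, with $x,y\geq3$. By Lemma \ref{lem:pairs}(b), $cR^{u-y}>aT=b(S-1)+a\geq2S$. As $c<R$, it follows that $S\mid R^{u-y}$. The same lemma now gives $R^{u-y}>S^2/R\geq R^5$. It also gives $|\bar G|/T>bS^2>T^2$, because $bS\geq2T$ and $S>T/2$. Lemma \ref{lem:class} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:nil} and \ref{thm:order}}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Lemmas \ref{lem:dioph} and \ref{lem:AC}, it suffices to prove that every unbalanced pair consists of AC-groups. Suppose not, and choose a counterexample $(G,H)$, of ratio $\lambda$, whose graph has as few vertices as possible. Throughout, $X$ denotes $G$ or $H$, and $Z=Z(X)$. By Lemma \ref{lem:cent} and minimality, every nonabelian proper centralizer in $X$ belongs to an unbalanced pair of AC-groups. In particular, all proper centralizers are solvable.

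A \emph{point} of $X$ is a subgroup $D=Z(C_X(x))$, where $x\notin Z$ and $C_X(x)$ is nonabelian. We write $C(D)=C_X(D)=C_X(x)$. A \emph{line} is a maximal abelian subgroup of $X$. The map $C\mapsto C^*$ preserves points and lines. If $y\in D\setminus Z$, then $C_X(y)$ is an AC-group in which $x$ has a nonabelian centralizer, so $C_X(y)=C(D)$. Hence distinct points meet in $Z$, and a line that meets $D\setminus Z$ contains $D$. The lines through $D$ are the preimages of the parts of $C(D)/D$. If a line $A$ contains two points $D_1\neq D_2$, then $C(D_1)\cap C(D_2)=A$.

Let $D$ be a point of $G$, and put $i=|D:Z(G)|$ and $j=|D^*:Z(H)|$. Since $|D|-|Z(G)|=|D^*|-|Z(H)|$, the ratio of $(C(D),C(D^*))$ is
\begin{equation}\label{eq:local}
\frac{|D|}{|D^*|}=\frac{1-1/j}{1-1/i},
\end{equation}
which lies strictly between $1/2$ and $2$. So Lemma \ref{lem:large} applies.

For a point $D$ of $X$, let $K_D$ be the nonabelian Sylow subgroup of $C(D)$, let $r_D$ be its prime, and let $B_D$ be the power of $r_D$ given by Lemma \ref{lem:large}. Then $K_D$ is normal in $C(D)$, we have $Z(K_D)=K_D\cap D$, and $K_D/Z(K_D)$ is elementary abelian of rank greater than $3$. For a point $D_t$ we write $K_t,r_t,B_t$. A line $A$ through $D$ is \emph{inner} at $D$ if $A/D$ is an $r_D$-group, and \emph{outer} at $D$ otherwise. In the second case $C(D)/D$ is a Frobenius group with complement $A/D$, so $r_D\nmid|A:D|$.

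In Steps 1--4 we show that no line contains two points. Suppose that a line $A$ of $X$ contains distinct points $D_1$ and $D_2$. Note that $D_1/Z$ embeds in $A/D_2$ and that $D_2/Z$ embeds in $A/D_1$.

\medskip
\noindent\emph{Step 1. We have $|D_1:Z|<B_1$ and $A\neq D_1D_2$.}

By symmetry, let $X=G$. Define $i,j$ as above for $D=D_1$, and write \eqref{eq:local} as $a_1/b_1$ in lowest terms. The numbers $i$ and $j$ divide $|A:D_2|$ and $|A^*:D_2^*|$, so they are coprime by Lemma \ref{lem:AC}. From $a_1(i-1)j=b_1(j-1)i$ we get $a_1=a'i$ and $b_1=b'j$ with $a'(i-1)=b'(j-1)$. Thus $b_1=a'(i-1)+b'\geq i$. Since $b_1$ divides both $B_1-1$ and $|A:D_1|-1$, we obtain $|D_1:Z|<B_1$ and $|D_1:Z|<|A:D_1|$. Likewise $|D_2:Z|<|A:D_2|$. If $A=D_1D_2$, the last two inequalities give $|D_1|<|D_2|<|D_1|$, which is absurd.

\medskip
We record a consequence. Suppose that $A$ is inner at $D_1$. Then
\begin{equation}\label{eq:inner}
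D_2/Z\text{ is an $r_1$-group}\quad\text{and}\quad r_1\mid|A:D_2|.
\end{equation}
Put $E=N_{K_1}(D_2)$ and $A_0=A\cap K_1=E\cap C(D_2)$. The $K_1$-conjugates of an element $x\in D_2\setminus Z$ lie in $xD_1$, since $K_1D_1/D_1$ is abelian, and the coset $x^gZ$ determines the point $D_2^g$. So $|K_1:E|\leq|D_1:Z|<B_1$. By Lemma \ref{lem:large},
\begin{equation}\label{eq:E}
E/A_0\text{ is elementary abelian of order greater than }B_1^2.
\end{equation}
Moreover, $E_2=E\cap D_2$ is the Sylow $r_1$-subgroup of $D_2$, and $D_2=E_2Z$.

\medskip
\noindent\emph{Step 2. If $A$ is inner at $D_1$, then it is inner at $D_2$ and $r_1=r_2$.}

By \eqref{eq:inner}, the alternative is that $A$ is outer at $D_2$ and $r_1\neq r_2$. The group $E/E_2$ acts on $K_2/Z(K_2)$. By \eqref{eq:E} it is neither cyclic nor generalized quaternion, so the action is not fixed-point-free. As the action is coprime, some $g\in E\setminus D_2$ centralizes some $v\in K_2\setminus D_2$. Since $A/D_2$ is a Frobenius complement, $g\notin A$, and so $g\notin C(D_2)$. Hence $\langle g,E_2\rangle$ is a nonabelian $r_1$-subgroup of $C_X(v)$. Therefore $v$ lies in a point $D_3\neq D_2$ with $r_3=r_1$.

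The line $A'=C_X(v)\cap C(D_2)$ contains $D_2$ and $D_3$, and it is inner at $D_2$. By \eqref{eq:inner} applied to $A'$, the prime $r_2$ divides $|A':D_3|$. So does $r_3$, because $D_2/Z$ embeds in $A'/D_3$. Thus $A'$ is neither inner nor outer at $D_3$, a contradiction.

\medskip
\noindent\emph{Step 3. A line with two points is not inner in both $G$ and $H$.}

Suppose that a line $A$ of $G$ is inner at $D_1,D_2$, with prime $p$, and that $A^*$ is inner at $D_1^*,D_2^*$, with prime $r$. Then $p\neq r$. The points $D_1,D_2$ give $\lambda$-pairs of type $(p,r)$, and $A$ gives a larger one. By Lemma \ref{lem:pairs}(a), $|D_1|=|D_2|$ and there are no further pairs of this type. For $t=1,2$, Lemma \ref{lem:large} provides a line through $D_t$ whose indices over $D_t$ and $D_t^*$ are $B_{D_t}$ and $B_{D_t^*}$, and this line must give the same pair as $A$. So $B_1=B_2$ in both groups. Also, $C(D_2)$ does not give a pair of type $(p,r)$. We may therefore choose $X$ so that, with the stars omitted, $C(D_2)/D_2$ is a Frobenius group. Its complements have order $c<B_2=B_1$.

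Let $L$ be an outer line at $D_2$ and put $Y=E\,C(D_2)$. The outer lines at $D_2$ are conjugate and self-normalizing in $C(D_2)$. By the Frattini argument,
\[
N_Y(L)/L\cong Y/C(D_2)\cong E/A_0,
\]
which is an $r_1$-group of order greater than $c$. The Hall $r_1'$-subgroup of $L/Z$ is cyclic of order $c$, so it is centralized by some $r_1$-element $g\in N_Y(L)\setminus L$. Let $y\in L\setminus Z$ be an $r_1'$-element. Then $[y,g]\in Z$, and so $[y,g]=1$, as $y$ and $g$ have coprime orders. Since $g$ normalizes $D_2$ and $g\notin C(D_2)$, the group $\langle g,E_2\rangle$ is a nonabelian $r_1$-subgroup of $C_X(y)$. Thus $y$ lies in a point $D_3\neq D_2$ on $L$ with $r_3=r_1$. As $D_2/Z$ embeds in $L/D_3$, the line $L$ is inner at $D_3$. This contradicts Step 2.

\medskip
\noindent\emph{Step 4. No line contains two points.}

By Steps 2 and 3, we may choose $X$ so that $A$ is outer at $D_1$ and $D_2$. Let $t\in\{1,2\}$. Since $C(D_t)/D_t$ is a Frobenius group, its counterpart in the other group has prime power order. A line that is inner at $D_t$ is therefore inner in both groups, and so it contains no other point. Hence, for $v\in K_t\setminus Z$, the centralizer $C_X(v)$ is either $C(D_t)$ or a line whose only point is $D_t$. In both cases
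\begin{equation}\label{eq:control}
C_X(v)\leq C(D_t),\qquad N_X(C_X(v))\leq N_X(D_t).
\end{equation}

We first show that the Fitting subgroup of $X$ is $Z$. Let $U$ be a noncentral normal $\ell$-subgroup of $X$, and suppose that $\ell\neq r_1$. The group $K_1Z/Z$ acts coprimely on $U$ and has a noncyclic abelian subgroup. So $U$ is generated by the subgroups $C_U(v)$ with $v\in K_1\setminus Z$, and $U\leq C(D_1)$ by \eqref{eq:control}. A Frobenius group has no nontrivial normal subgroup of order prime to its kernel, so $U\leq D_1$. Then $\ell$ divides $|A:D_2|$, whence $\ell\neq r_2$, and the same argument gives $U\leq D_2$. This contradicts $D_1\cap D_2=Z$.

By symmetry, $\ell=r_1=r_2$, and so $A/Z$ is an $\ell'$-group. If $v\in U$ normalizes $D_t$, then $[v,D_t]\leq U\cap D_t\leq Z$, and $v$ centralizes $D_t$ by coprimality. Choose $v\in U\setminus Z$ whose image is central in the $\ell$-group $UK_tZ/Z$. It normalizes the centralizer of every element of $K_t$. By \eqref{eq:control} it normalizes $D_t$, so it lies in $C(D_t)$ and hence in $K_t$. Now $U$ normalizes $C_X(v)$, so $U$ normalizes $D_t$ and therefore centralizes it. As this holds for $t=1,2$, we get $U\leq A$, a contradiction.

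Thus $X$ has a quasisimple subnormal subgroup $\mathcal E$. Proper centralizers are solvable, so $C_X(\mathcal E)=Z$. Hence $\mathcal E$ is the only component of $X$, and $X/Z$ is almost simple. We use two consequences of the classification. Every almost simple group is generated by three elements \cite{DL}. The Schur multiplier of a simple group is generated by two elements, and its Sylow subgroups for primes greater than $3$ are cyclic \cite[Section 6.1]{GLS}.

Put $K=K_1$, $r=r_1$, $B=B_1$ and $K_0=K\cap\mathcal EZ$. The group $K/K_0$ is a quotient of the almost simple group $K\mathcal EZ/Z$, so $|K:K_0Z(K)|\leq r^3$. Choose $v\in K_0\setminus Z(K)$. The map $x\mapsto[v,x]$ is a homomorphism from $K_0$ onto an elementary abelian subgroup $W$ of $\mathcal E\cap D_1$. By Lemma \ref{lem:large},
\[
|W|=|K_0C_K(v):C_K(v)|\geq B^5/r^3\geq B^2.
\]
By Step 1, $|W:W\cap Z|<B$. So $Z(\mathcal E)$ contains an elementary abelian $r$-group of order greater than $B$. Now $B$ is a power of $r$, and $B\geq4$ by Lemma \ref{lem:dioph}. This subgroup therefore has rank at least $2$, and at least $3$ if $r\leq3$, which is impossible.

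\medskip
\noindent\emph{Step 5. The final contradiction.}

By Step 4, if $D$ is a point of $G$ and $x\in C(D)\setminus D$, then $x$ lies in no point, so $C_G(x)$ is a line through $D$. Hence $C(D)\setminus Z(G)$ is a component of $\Gamma(G)$. The other components come from the lines without points, so Lemma \ref{lem:partition} applies.

Since $G$ is not an AC-group, it has a point $D$. Each of the parts $C(D)/Z(G)$ and $C(D^*)/Z(H)$ has a Sylow subgroup which is neither cyclic nor generalized quaternion. By Lemma \ref{lem:partition}, their orders are powers of primes $p$ and $r$, and $p\neq r$ by Lemma \ref{lem:AC}. If $A$ is a line through $D$, then $D<A<C(D)$ give three $\lambda$-pairs of type $(p,r)$. This contradicts Lemma \ref{lem:pairs}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Suppose that $H$ is not nilpotent. Then $|G|\neq|H|$ by \cite[Theorem 3.24]{AAM}. Both groups are nilpotent in case (i) of Theorem \ref{thm:order}, so case (ii) holds, and the Frobenius group must be $H/Z(H)$. Hence $G$ is an AC-group with $|G:Z(G)|<\exp(10^{41})$, contrary to the hypothesis.
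\end{proof}

\begin{remark}\label{rem}
Case (i) of Theorem \ref{thm:order} occurs for every solution of $[k]_Q=[u]_R$ with $k,u\geq3$ in powers $Q,R$ of distinct primes. Indeed, for $V=\mathbb F_Q^k$, give $V\times(V\otimes V)$ the product $(v,w)(v',w')=(v+v',w+w'+v\otimes v')$. The commuting graph of this group consists of $[k]_Q$ complete graphs of equal size. Do the same for $\mathbb F_R^u$, and make the sizes agree by adding abelian direct factors. The only known solution is $[5]_2=[3]_5=31$, which underlies the example in \cite{M}.

We know of no pair in case (ii), but our bound is too large for a direct search. Conjecture \ref{conj} would follow in full if the system in Lemma \ref{lem:dioph}, which we have shown to have finitely many solutions, had none with $R$ a prime power.
\end{remark}

\section*{Declaration of generative AI use}
This paper, including its proofs, was written by an AI system. No computer calculations are used in the arguments. The scope of \cite{S} is reported without access to its text, and no proof here depends on it.

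\end{document}
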